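\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{The}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\H}{\mathbb H}
\newcommand{\W}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}

\begin{document}

\title[Stable constrained Willmore tori in $S^4$]{Stable constrained Willmore tori of non-rectangular type in the $4$-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the stable members below $8\pi$ of an explicit two-parameter family of constrained Willmore tori in the $4$-sphere. They fill a strip of Teichm\"uller space which covers more than $70\%$ of the moduli space, including all non-square rhombic classes. In the interior of the strip they are strict local minimizers in their conformal class. Some of them are not global minimizers.
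\end{abstract}

\maketitle

\section{Introduction}

The Willmore energy of an immersed torus $f\colon T^2\to\R^n\subset S^n$ is the M\"obius invariant integral
\[\W(f)=\int_{T^2}|H|^2\,dA .\]
Its critical points among the conformal immersions of a fixed Riemann surface are the constrained Willmore tori. Such a torus is \emph{stable} if the second derivative of $\W$ is non-negative along every family of conformal immersions through it.

The least energy of a torus is $2\pi^2$, by Marques and Neves \cite{MN} in $S^3$ and by Ni and Wang \cite{NW} in $S^n$. With the conformal class prescribed, minimizers exist when the infimum is below $8\pi$ \cite{KS}, and one would like to identify them. For rectangular classes the candidates are the homogeneous and the $2$-lobed Delaunay tori \cite{HP}. Their stability in $S^3$ is due to Kuwert and Lorenz \cite{KL} and to Heller, Heller and Ndiaye \cite{HHN}, and Ndiaye and Sch\"atzle \cite{NS} proved minimality near the square class. For non-rectangular classes, Heller and Ndiaye \cite{HN} found the minimizers in $S^3$ close to the rectangular classes near the square. The equilateral minimal torus in $S^5$ minimizes in the hexagonal class \cite{LY,MR}; see \cite{KW} for its stability properties. In $S^4$, Schmidt \cite{Sch} used spectral curves to conjecture the value of the minimum in every class.

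In this paper we carry the stability theorem of \cite{HHN} from the line of rectangular classes to an unbounded two-dimensional region, and from $S^3$ to $S^4$. The torus
\[T_{a,b}=\R^2/\big(\Z(0,2\pi)+\Z(2\pi b,-2\pi a)\big)\]
has conformal type $a+ib$. For
\begin{equation}\label{domain}
0<a<1,\qquad b>0,\qquad (a-\tfrac12)^2+b^2>\tfrac14
\end{equation}
we construct a constrained Willmore torus $f_{a,b}\colon T_{a,b}\to\R^4$ from a spherical pendulum with quadratic potential. We call it a \emph{pendulum torus}. It is given by elliptic functions. For instance,
\[\W(f_{1/2,b})=4\pi\big(2\mathrm E(k)-(1-k^2)\mathrm K(k)\big),\qquad \mathrm K(k)=\pi b,\]
where $\mathrm K$ and $\mathrm E$ are the complete elliptic integrals.

\begin{The}\label{main}
Let $(a,b)$ satisfy \eqref{domain}.
\begin{enumerate}
\item If $\frac14\le a\le\frac34$, then $f_{a,b}$ is embedded, $\W(f_{a,b})<8\pi$, and $f_{a,b}$ is stable in $S^4$.
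\item If $\frac14<a<\frac34$, then $f_{a,b}$ is a strict local minimizer. That is, every conformal immersion $\tilde f\colon T_{a,b}\to S^4$ in a $C^1$-neighborhood of $f_{a,b}$ satisfies $\W(\tilde f)\ge\W(f_{a,b})$, with equality only if $\tilde f$ agrees with $f_{a,b}$ up to a M\"obius transformation and a translation of $T_{a,b}$.
\item If $a\notin[\frac14,\frac34]$ and $\W(f_{a,b})<8\pi$, then $f_{a,b}$ is unstable. This case occurs next to every point of the lines $a=\frac14$ and $a=\frac34$ in \eqref{domain}.
\end{enumerate}
\end{The}

\begin{Cor}\label{cover}
Let $\tau$ be a reduced non-rectangular modulus, so $0<\Re\tau\le\frac12$ and $|\tau|\ge1$. If $\Re\tau\ge\frac14$ or $|\tau+1|\le2$, then the class $\tau$ contains an embedded stable constrained Willmore torus in $S^4$ with $\W<8\pi$.
\end{Cor}

These classes include all non-square rhombic ones. They make up about $71\%$ of the hyperbolic area of the moduli space. The next corollary shows that in $S^4$ stability does not imply minimality, even for embedded tori below $8\pi$.

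\begin{Cor}\label{nonmin}
For $b$ slightly larger than $\sqrt3/2$, the strict local minimizer $f_{1/2,b}$ is not a global minimizer in its conformal class.
\end{Cor}

\begin{Rem}
Theorem \ref{main} is a local result and falls short of determining the minimizers. We do not prove that the best pendulum torus in a class is a global minimizer. We also say nothing about the reduced classes with $\Re\tau<\frac14$ and $|\tau+1|>2$. We believe that the pendulum tori are the members of spectral genus one among the candidates of \cite{Sch}, and we do not claim the surfaces themselves as new.
\end{Rem}

The proof uses the left normal of quaternionic surface theory \cite{BFLPP}. Its Dirichlet energy is $4\W$, and for our tori it is harmonic; see \cite{Bo} for constrained Willmore tori with this property. The second variation is therefore the index form of a harmonic map, restricted to a subspace of finite codimension. No Lagrange multiplier or non-local term appears. We compare this form with a Lam\'e operator through the linearized sinh-Gordon equation, in the spirit of \cite{PS}. From \cite{HHN} we take the splitting into Fourier modes along the symmetry, and the idea that M\"obius variations account for the non-positive directions of the first mode.

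\section{The pendulum tori}

\subsection{The left normal}
We identify $\R^4$ with the quaternions $\H$ and $\R^3$ with $\Im\H$. Let $R_sv=e^{s\qi}ve^{-s\qi}$ be the rotation by $2s$ about $\qi$. A conformal immersion $f$ of a torus has a \emph{left normal} $N\colon T^2\to S^2\subset\Im\H$, defined by $f_y=Nf_x$. Differentiation gives
\begin{equation}\label{lap}
\Delta f=(N_y-N_xN)f_x .
\end{equation}
Since $|H|^2dA=|\Delta f|^2/(4|f_x|^2)\,dx\,dy$, we obtain
\begin{equation}\label{WE}
\W(f)=\tfrac14E(N)+2\pi\deg N,\qquad E(N)=\int|\nabla N|^2dx\,dy .
\end{equation}
In particular $f$ is constrained Willmore if $N$ is harmonic.

\subsection{The profile curve}
Fix $(a,b)$ as in \eqref{domain} and put
\[L=2\pi b,\quad \ell=L/4,\quad \delta=\pi(a-\tfrac12),\quad \vartheta=2\pi a=\pi+2\delta .\]
We write a curve in $S^2$ as $u=p\qi+n\qj$, with $p$ real and $n=\sqrt{1-p^2}\,e^{\chi\qi}$. Let $e(a,b)$ be the minimum of
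\begin{equation}\label{oneD}
\int_0^\ell V\,dx,\qquad V=|u'|^2+4(1-p^2),
\end{equation}
over all $u\colon[0,\ell]\to S^2$ that start at $\qj$ and end on the great circle through $\qi$ and $e^{\delta\qi}\qj$. Replacing $p$ by $|p|$, we fix a minimizer $u$ with $p\ge0$. It extends to $\R$ as a solution of
\begin{equation}\label{pend}
u''=-4p\,\qi+(4-V)u .
\end{equation}
The quantities $C=|u'|^2-4(1-p^2)$ and $m=(1-p^2)\chi'$ are constant, and
\begin{equation}\label{P}
p'^2=P(p):=(1-p^2)\big(C+4(1-p^2)\big)-m^2 .
\end{equation}

\begin{Lem}\label{profile}
There are $0<A<1\le B$ with $C=4(A+B-2)$ and $m^2=4(1-A)(B-1)$ such that, for the elliptic modulus $k=\sqrt{A/B}$,
\[p=\sqrt A\sn(2\sqrt B\,x),\qquad L=2\mathrm K/\sqrt B,\qquad V=4(A+B)-8p^2 .\]
Moreover $\chi(x+L/2)=\chi(x)+2\delta$. If $|\delta|\le\pi/4$, then
\begin{equation}\label{rho}
\rho:=\frac{B-1}{1-A}<1,\qquad\text{hence}\qquad B<2,\quad C<0 .
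\end{equation}
\end{Lem}

\begin{proof}
The best curve with $p\equiv0$ has $\chi=\delta x/\ell$. Its second variation in the direction $\sin(\pi x/2\ell)$ has the sign of $(\pi/2\ell)^2-4-(\delta/\ell)^2$, which is negative by \eqref{domain}. So $p\not\equiv0$.

At $x=\ell$ the curve meets the great circle orthogonally, so $p'(\ell)=0$. As $p''=-Vp$, the function $p$ increases on $[0,\ell]$. If $p(\ell)=1$, then $m=0$, so $u'(\ell)$ is parallel to $\qj$ and orthogonal to $e^{\delta\qi}\qj$. Then $u'(\ell)=0$ and $u$ is constant, which is absurd. Thus $A=p(\ell)^2<1$. Since $P(1)=-m^2$, we have $P=4(A-p^2)(B-p^2)$ with $B\ge1$. This gives the formulas for $C$, $m$, $p$, $L$ and $V$. Finally $\chi(\ell)\in\delta+\pi\Z$. In fact $\chi(\ell)=\delta$, since otherwise multiplying $\chi$ by $\delta/\chi(\ell)$ would lower \eqref{oneD}.

For \eqref{rho}, substitute $p=\sqrt A\sin\phi$ and $t=\sqrt{1-A}\tan\phi$. Then $B-p^2<(1-A)(\rho+1+t^{-2})$. If $\rho\ge1$, this yields
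\begin{align*}
|\delta|&=\int_0^{\pi/2}\frac{(1-A)\sqrt\rho\;d\phi}{(1-p^2)\sqrt{B-p^2}}
>\int_0^\infty\frac{\sqrt\rho\;dt}{(1+t^2)\sqrt{\rho+1+t^{-2}}}\\
&\ge\int_0^\infty\frac{t\,dt}{(1+t^2)\sqrt{2t^2+1}}=\frac\pi4 .\qedhere
\end{align*}
\end{proof}

\subsection{Closing and energy}
Note that $u(x+L)=R_\vartheta u(x)$. Let $F\colon\R\to\H\setminus\{0\}$ solve
\[F'=-u\,\qi\,F=(p-u\times\qi)F .\]

\begin{Lem}
We have $F(x+L)=e^{\vartheta\qi}F(x)$.
\end{Lem}

\begin{proof}
Put $S=2\qi\times u-u\times u'$. Then $S\perp u$, and $|S|^2=V+4p'$. So
\[q:=|S|=2(\sqrt B\dn+\sqrt A\cn)>0,\qquad \int_0^Lq\,dx=2\pi ,\]
where the elliptic functions have argument $2\sqrt Bx$. From $u\times S=2(\qi-pu)+u'$ and \eqref{pend} we get
\[S'=2\qi\times(u\times S)=2(\qi\cdot S)u-2pS .\]
Hence $q'=-2pq$, and $u$ and $v=S/q$ rotate with the angular velocity $\omega=-2u\times\qi-qv$. Let $g'=\frac12\omega g$ with $g(0)=1$. Then $vg=gv(0)$, and up to a constant right factor
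\[F=q^{-1/2}\,g\,\exp\Big(\tfrac12v(0)\int_0^xq\Big).\]
Thus $F(L)=-g(L)F(0)$.

Over one period the pair $(u,v)$ is rotated by $R_{2\delta}$, so $g(L)=\pm e^{2\delta\qi}$. This computation applies to all $(A,m)\in[0,1)\times\R$, with $\delta=\chi(L/4)$, and the sign depends continuously on $(A,m)$. For $A=m=0$ we have $\omega=0$, so the sign is $+$. Therefore $e^{-\vartheta\qi}F(x+L)$ and $F(x)$ solve the same equation with the same initial value.
\end{proof}

Consequently
\[f=f_{a,b}(x,y)=e^{y\qi}F(x)\]
is a conformal immersion of $T_{a,b}$, with left normal $N=R_yu(x)$. We have $|\nabla N|^2=V$, and \eqref{pend} says $\Delta N=-VN$. So $N$ is harmonic. It omits $\pm\qi$ and hence has degree zero. Thus $f$ is constrained Willmore, and
\[\W(f)=2\pi e(a,b)=4\pi\int_0^{\pi/2}\frac{A+B-2A\sin^2\phi}{\sqrt{B-A\sin^2\phi}}\,d\phi .\]
The Hopf differential $\Phi=|N_x|^2-|N_y|^2-2iN_x\cdot N_y=C-4im$ is not zero, because $m=0$ forces $C=4(A-1)$.

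\begin{Lem}\label{energy}
For $\frac14\le a\le\frac34$ the function $b\mapsto e(a,b)$ is strictly increasing, and $\W(f_{a,b})<8\pi$.
\end{Lem}

\begin{proof}
Rescaling competitors shows that $e$ is continuous in $b$. If the minimizer is rescaled to the length $\ell+\varepsilon$, then \eqref{oneD} changes by $-C\varepsilon+O(\varepsilon^2)$. By \eqref{rho}, $e$ takes smaller values immediately to the left of every $b$. So it is strictly increasing.

For large $\ell$, let $p=\tanh2x$ and $\chi=0$ on $[0,\ell-1]$, and then turn by $\delta$ at constant $p$. This competitor gives $e\le4+o(1)$. Hence $e<4$ for all $b$.
\end{proof}

\section{Constrained Willmore stability of the pendulum family}

For vector fields $\xi$ along $N$, that is $\xi\perp N$, consider the index form
\[Q(\xi)=\int|\nabla\xi|^2-V|\xi|^2 .\]
Let $Dh=h_y-Nh_x$. This is an elliptic, right $\H$-linear operator on $\H$-valued functions. If $f$ is varied through conformal immersions with velocity $h$, then the velocity $\xi$ of its left normal satisfies
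\begin{equation}\label{lin}
Dh=\xi f_x .
\end{equation}
Since $N$ is harmonic, \eqref{WE} shows that the second derivative of $\W$ is $\frac12Q(\xi)$. Let $\cT$ be the space of fields $\xi$ of class $H^1$ for which \eqref{lin} is solvable. We will show $Q\ge0$ on $\cT$.

The circle acts by $\xi\mapsto R_{-s}\xi(x,y+s)$ and $h\mapsto e^{-s\qi}h(x,y+s)$. This action preserves $Q$ and \eqref{lin}, so we may treat each weight $l\ge0$ separately. A field of weight $l$ is the real part of $e^{ily}R_y\xi_0(x)$, where $\xi_0\perp u$ and $\xi_0(x+L)=e^{il\vartheta}R_\vartheta\xi_0(x)$. Here $i$ is the complex unit of the complexification. Up to a positive factor, $Q$ is the value at $t=l$ of
\[Q_t(\xi_0)=\int_0^L|\xi_0'|^2+|it\xi_0+2\qi\times\xi_0|^2-V|\xi_0|^2\,dx .\]

We also use the Lam\'e operator $\cH=-\partial_x^2-V$, whose potential has period $L/2$. It satisfies
\[\cH\dn=-4B\dn,\qquad\cH\cn=-4A\cn,\qquad\cH\sn=0 .\]
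Let $\lambda(\kappa)$ be its lowest eigenvalue under the condition $\varphi(x+L/2)=e^{i\kappa}\varphi(x)$. Counting the zeros of $\dn$, $\cn$ and $\sn$, Floquet theory \cite{Ea} gives the following facts.
\begin{enumerate}
\item[(F1)] The eigenvalue $\lambda(\kappa)$ is simple, even and $2\pi$-periodic in $\kappa$. It increases strictly on $[0,\pi]$, from $-4B$ to $-4A$.
\item[(F2)] All other eigenvalues are non-negative. They are positive, except for the eigenvalue of $\sn$ at $\kappa=\pi$.
\end{enumerate}
By \eqref{pend} we have $\cH n=-4n$, so $\lambda(2\delta)=-4$. Hence
\begin{equation}\label{key}
\lambda(2\delta+\pi)+4\quad\text{has the sign of}\quad\tfrac\pi4-|\delta| .
\end{equation}
This is the origin of the threshold in Theorem \ref{main}.

\subsection{Variation of the profile curve}

\begin{Lem}\label{w0}
Let $|\delta|\le\pi/4$. Then $Q\ge0$ on the fields of weight $0$ in $\cT$. If $|\delta|<\pi/4$, equality holds only on the span of $N_x$ and $\qi\times N$.
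\end{Lem}

\begin{proof}
Write $\xi_0=\eta\qi+\zeta\qj$, with $\eta$ real and $\zeta\in\R+\R\qi$. Then
\begin{equation}\label{split}
Q_0(\xi_0)=\langle\cH\eta,\eta\rangle+\langle(\cH+4)\zeta,\zeta\rangle .
\end{equation}
Write $h=e^{y\qi}F\Theta$, with $\Theta(x)$ of period $L$. Equation \eqref{lin} becomes
\begin{equation}\label{Theta}
\Theta'=-F^{-1}\xi_0\,\qi\,F .
\end{equation}
Its real part shows that $\int_0^L\eta=0$.

The half-period symmetry of $u$ splits the fields $Q_0$-orthogonally into two sectors,
\[(\eta,\zeta)(x+L/2)=\pm\big(-\eta(x),\,e^{2\delta\qi}\zeta(x)\big).\]
By \eqref{key} the second term of \eqref{split} is non-negative in both sectors.

\emph{The sector $+$.} By (F2), $Q_0\ge0$ on the hyperplane $\eta\perp\cn$. The field $u'$ belongs to this sector and to the kernel of $Q_0$. It is transversal to the hyperplane, because $p'$ is a positive multiple of $\cn\dn$. So $Q_0\ge0$ on the whole sector. A null field in the hyperplane has $\eta=c_1p$ and $\zeta=c_2n$. The condition $\xi_0\perp u$ forces $c_1=\Re c_2=0$, so $\xi_0$ is a multiple of $\qi\times u$.

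\emph{The sector $-$.} Here $Q_0\ge0$ on the hyperplane $\eta\perp\dn$, and $Q_0$ is definite there if $|\delta|<\pi/4$. We claim that the sector contains a field $w$ with
\begin{equation}\label{w}
Q_0(w,\xi_0)=-\tfrac12\int_0^L\eta\quad\text{for all }\xi_0,\qquad\quad Q_0(w)<0 .
\end{equation}
This finishes the proof. Indeed, a field $\xi_0\ne0$ with $\int\eta=0$ is $Q_0$-orthogonal to $w$, and the plane they span meets the hyperplane in a line or more.

Add $\varepsilon p$ to the integrand of \eqref{oneD}. Let $u_\varepsilon$ solve the new Euler--Lagrange equation with the initial data of $u$. Then $p_\varepsilon'^2=P(p_\varepsilon)+\varepsilon p_\varepsilon(1-p_\varepsilon^2)$. The period of $p_\varepsilon$, and the increment of $\chi_\varepsilon$ over a period, are even in $\varepsilon$ by the symmetry $p\mapsto-p$. Hence $w=\partial_\varepsilon u_\varepsilon|_{\varepsilon=0}$ satisfies $w(x+L)=R_\vartheta w(x)$. The linearized equation is the first part of \eqref{w}. Since $\int\eta$ vanishes on the sector $+$, we may replace $w$ by its part in the sector $-$.

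With contour integrals around $[-\sqrt A,\sqrt A]$, and with $m$ held fixed in \eqref{P},
\[-2Q_0(w)=\frac{\partial}{\partial\varepsilon}\Big|_{0}\oint\frac{p\,dp}{\sqrt{P+\varepsilon p(1-p^2)}}=\frac{\partial}{\partial C}\oint\frac{p^2dp}{\sqrt P}.\]
For fixed $m$ we have $dB=\rho\,dA$ and $dC=4(1+\rho)\,dA$. So the right side is a positive multiple of
\[\frac{d}{dA}\int_0^{\pi/2}\frac{A\sin^2\phi\;d\phi}{\sqrt{B-A\sin^2\phi}}
=\int_0^{\pi/2}\frac{B-\frac A2(\rho+\sin^2\phi)}{(B-A\sin^2\phi)^{3/2}}\,\sin^2\phi\;d\phi .\]
This is positive by \eqref{rho}.
\end{proof}

\subsection{Jacobi fields}
A Jacobi field on $\R^2$ is a field $\xi\perp N$ such that the tangential part $(\Delta\xi+V\xi)^\top$ vanishes. The variation $\dot\Phi$ of the Hopf differential is then holomorphic.

\begin{Lem}\label{jacobi}
Let $\xi$ be a Jacobi field with $\dot\Phi=0$. Then $\xi=\Omega\times N$, where $\Omega\colon\R^2\to\R^3$ satisfies
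\begin{equation}\label{Omega}
\Omega_x=\varphi N_y-\varphi_yN,\qquad\Omega_y=-\varphi N_x+\varphi_xN
\end{equation}
for a solution $\varphi$ of $\Delta\varphi+V\varphi=0$. The assignment $\xi\mapsto(\Omega,\varphi)$ is linear and local, and it commutes with the symmetries of $N$. Conversely, \eqref{Omega} is integrable for every solution $\varphi\ne0$, and $\Omega\times N$ is then a non-zero Jacobi field.
\end{Lem}

\begin{proof}
Let $J=N\times$ and write $N_x=\alpha+\beta$, $N_y=J(\alpha-\beta)$. Up to a factor and conjugation, $\Phi$ is the Hermitian product of $\alpha$ and $\beta$. In particular $\alpha\ne0$.

Let $\Omega=N\times\xi+\psi N$, and write
\[\Omega_x\times N=\dot\alpha+\dot\beta,\qquad\Omega_y\times N=J(\dot\alpha-\dot\beta).\]
Then $\dot\alpha$ and $\dot\beta$ are the variations of $\alpha$ and $\beta$ up to a common rotation. Changing $\psi$ changes $\dot\alpha$ by a real multiple of $J\alpha$. So there is a unique $\psi$ for which $\dot\alpha=\varphi\alpha$ with $\varphi$ real. Now $\dot\Phi=0$ gives $\dot\beta=-\varphi\beta$. This means
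\[\Omega_x=\varphi N_y+(X-\varphi_y)N,\qquad\Omega_y=-\varphi N_x+(Y+\varphi_x)N\]
for some functions $X,Y$. From these expressions and $\Delta N=-VN$ we compute
\begin{align*}
\partial_y\Omega_x-\partial_x\Omega_y&=XN_y-YN_x+(X_y-Y_x-\Delta\varphi-V\varphi)N,\\
(\Delta\xi+V\xi)^\top&=\big(\Delta\Omega\times N+2\Omega_x\times N_x+2\Omega_y\times N_y\big)^\top=J(XN_x+YN_y).
\end{align*}
Both left sides vanish. Hence $(X^2+Y^2)\,dN=0$, so $X=Y=0$ and $\Delta\varphi+V\varphi=0$.

The same two formulas prove the converse. If $\Omega=\psi N$, then \eqref{Omega} gives $(\psi^2+\varphi^2)\,dN=0$, and so $\varphi=0$.
\end{proof}

\begin{Lem}\label{count}
Let $t>0$ and $|\mu|=1$. Consider $Q_t$ on the fields with $\xi_0(x+L)=\mu R_\vartheta\xi_0(x)$. There is a linear map
\[\ker Q_t\longrightarrow\{\varphi_0:\ \cH\varphi_0=-t^2\varphi_0,\ \ \varphi_0(x+L)=\mu\varphi_0(x)\}.\]
It is injective unless $t=2$ and $\mu=e^{2i\vartheta}$. In that case its kernel consists of infinitesimal rotations $\Omega\times N$ with $\Omega$ constant.
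\end{Lem}

\begin{proof}
For $\xi_0\in\ker Q_t$ the real and imaginary parts of $\xi=e^{ity}R_y\xi_0$ are Jacobi fields. Their $\dot\Phi$ is bounded and holomorphic, hence constant. It has frequency $t\ne0$ in $y$, so it vanishes. Lemma \ref{jacobi} gives $\varphi=e^{ity}\varphi_0(x)$ and $\Omega=e^{ity}R_y\Omega_0(x)$, with $\varphi_0$ as stated. If $\varphi=0$ and $\xi\ne0$, then $\Omega$ is a non-zero constant. This forces $t=2$. It also makes $\xi$ periodic on $T_{a,b}$, so $\mu=e^{2i\vartheta}$.
\end{proof}

For fixed $\mu$ the eigenvalues of $Q_t$ are continuous in $t$ and positive for large $t$. Therefore every subspace on which $Q_l\le0$ has complex dimension at most
\begin{equation}\label{flow}
\sum_{t\ge l}\dim\ker Q_t .
\end{equation}

\subsection{General variations}

\begin{Lem}\label{w2}
Let $|\delta|\le\pi/4$. Then $Q>0$ on non-zero fields of weight $l\ge3$, and $Q\ge0$ on fields of weight $2$. If $|\delta|<\pi/4$, the null fields of weight $2$ are infinitesimal rotations.
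\end{Lem}

\begin{proof}
By (F1) and \eqref{rho} we have $\cH\ge-4B>-8$. So $\ker Q_t=0$ for $t\ge3$, and \eqref{flow} gives the first claim.

For $l=2$ we have $\mu=e^{4i\delta}$. The negative eigenvalues of $\cH$ with this multiplier are $\lambda(2\delta)=-4$ and $\lambda(2\delta+\pi)\ge-4$. So $\ker Q_t=0$ for $t>2$, and $Q_2\ge0$ by continuity.

Let $|\delta|<\pi/4$, and let $\xi$ be a real null field of weight $2$. The eigenspace for $-4$ is spanned by $n$. Hence $\varphi=c\cdot N$ for a constant vector $c\perp\qi$. The map $\Omega$ is defined on the torus, so \eqref{Omega} gives
\[0=\int\Omega_x=2\int\varphi N_y=4\int\varphi\;\qi\times N .\]
Taking the inner product with $\qi\times c$ yields $\int\varphi^2=0$. So $\Omega$ is constant.
\end{proof}

In weight $1$ the M\"obius group enters. For $c\in\H$, the immersion $(1+\varepsilon fc)^{-1}f$ has the left normal $(1+\varepsilon fc)^{-1}N(1+\varepsilon fc)$. So $\cT$ contains the fields
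\[\xi_c=Nfc-fcN=2N\times\Im(fc),\]
which have weight $1$. They form a space $\mathcal M$ of real dimension $4$. Indeed, suppose $\xi_c=0$ and $c\neq0$. Then $Fc\,e^{y\qi}$ lies in the field $\R+\R u$ for all $y$. Hence this field contains $\qi$, contradicting $|p|<1$.

\begin{Lem}\label{w1}
$Q\ge0$ on the fields of weight $1$ in $\cT$, with equality only on $\mathcal M$.
\end{Lem}

\begin{proof}
Here $\mu=e^{i\vartheta}\ne e^{2i\vartheta}$. By (F1) and (F2), $\cH$ has exactly two negative eigenvalues with this multiplier. So Lemma \ref{count} and \eqref{flow} show that a space of fields of weight $1$ on which $Q\le0$ has real dimension at most $4$.

Next we show that $Q(\xi,\xi_c)=0$ for all $\xi\in\cT$. By density we may take $\xi$ smooth. For arbitrary maps $\tilde N\colon T^2\to S^2$ and $\tilde f\colon T^2\to\H$ put
\[G=\int\nabla\tilde N\cdot\nabla\big(\tilde N\times\Im(\tilde fc)\big)
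=-\int\Re\big((\tilde N_x\tilde N\tilde f_x+\tilde N_y\tilde N\tilde f_y)\,c\big).\]
If $\tilde f_y=\tilde N\tilde f_x$, then \eqref{lap} gives $G=\int\Re(\Delta\tilde f\,c)=0$. Now take $\tilde f=f+\varepsilon h$ and $\tilde N=(N+\varepsilon\xi)/|N+\varepsilon\xi|$, with $h$ as in \eqref{lin}. Then $\tilde f_y-\tilde N\tilde f_x=O(\varepsilon^2)$ in $C^1$, so the same computation gives $G=O(\varepsilon^2)$. On the other hand, $2G$ is a first variation of $E$ at $\tilde N$. As $N$ is harmonic, $\partial_\varepsilon G|_{\varepsilon=0}=\frac12Q(\xi,\xi_c)$. This proves the claim.

If some $\xi\in\cT\setminus\mathcal M$ of weight $1$ had $Q(\xi)\le0$, then $Q\le0$ on the $5$-dimensional space $\mathcal M+\R\xi$. This is impossible.
\end{proof}

\subsection{Final estimates}

\begin{Lem}\label{kerD}
If $\W(f)<8\pi$, then $\ker D=\H+f\H$.
\end{Lem}

\begin{proof}
Otherwise $\ker D$ has quaternionic dimension at least $3$. It then contains a non-constant function vanishing at two distinct points. This is a branched conformal immersion with left normal $N$, so it has energy $\W(f)$. But the Li--Yau inequality, which also holds for branched immersions \cite{KuL}, says that a double point forces energy at least $8\pi$.
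\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) The energy bound is Lemma \ref{energy}, and embeddedness follows from \cite{LY}. Lemmas \ref{w0}, \ref{w2} and \ref{w1} give $Q\ge0$ on $\cT$.

\smallskip
(2) By the same lemmas, the null space of $Q$ on $\cT$ is the $8$-dimensional space $\cK$ spanned by $\mathcal M$, $N_x$ and the infinitesimal rotations. Since $Q$ is a compact perturbation of the squared $H^1$-norm, it is coercive on $\cT\cap\cK^\perp$, where $\perp$ refers to $L^2$.

Let $\tilde f$ be conformal and $C^1$-close to $f$. Consider the $8$-parameter family of immersions
\[r\,(1+\tilde fc)^{-1}\tilde f(x+x_0,y),\qquad |r|=1,\quad c\in\H,\quad x_0\in\R ,\]
and project the difference between their left normals and $N$ to $\cK$. For $\tilde f=f$ this projection is a local diffeomorphism of the parameters near the identity. By a degree argument it therefore has a zero near the identity when $\tilde f$ is close to $f$. So we may assume that $v=\tilde N-N$ is orthogonal to $\cK$.

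Let $\xi$ be the part of $v$ tangent to $S^2$ at $N$, so that $v=\xi-\frac12|v|^2N$. Below, $o(\cdot)$ refers to $\|\tilde f-f\|_{C^1}\to0$. We have $\|v-\xi\|_{H^1}=o(\|v\|_{H^1})$, and
\[D\tilde f=v\tilde f_x=\xi f_x+o(\|v\|_{L^2})\quad\text{in }L^2 .\]
The cokernel of $D$ is finite-dimensional. Hence the $H^1$-distance from $v$ to $\cT\cap\cK^\perp$ is $o(\|v\|_{H^1})$. Also $\deg\tilde N=0$. Using $\Delta N=-VN$ and $2N\cdot v=-|v|^2$, we get
\[4\big(\W(\tilde f)-\W(f)\big)=\int|\nabla v|^2-V|v|^2\ \ge\ c_0\|v\|^2_{H^1}\]
for some $c_0>0$. If the energies agree, then $\tilde N=N$. By Lemma \ref{kerD}, $\tilde f$ is then the image of $f$ under a similarity.

\smallskip
(3) By \eqref{key} we have $\lambda(2\delta+\pi)=-t^2$ with $t>2$. Let $\varphi_0$ be the eigenfunction; its multiplier over $L$ is $e^{2i\vartheta}$. Put $\varphi=e^{ity}\varphi_0$. The operator $it+2\qi\times$ is invertible, so \eqref{Omega} has a solution of the form $e^{ity}R_y\Omega_0(x)$ with the same multiplier. By Lemma \ref{jacobi} we obtain $\xi_0\ne0$ with $Q_t(\xi_0)=0$. Since $(2+j)^2<(t+j)^2$ for $j\in\{0,\pm2\}$, it follows that $Q_2(\xi_0)<0$. So there is a field $\xi$ of weight $2$ with $Q(\xi)<0$.

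We must realize $\xi$ by conformal immersions. We work with pairs satisfying $\tilde N(x,y+\pi)=\tilde N(x,y)$ and $\tilde f(x,y+\pi)=-\tilde f(x,y)$, so that only even weights occur. On each weight, $D$ is an ordinary differential operator of index zero. By Lemma \ref{kerD} its kernel lies in the weights $0$ and $1$. So $D$ is bijective on the even weights $l\ge2$, and in particular $\xi\in\cT$.

In weight $0$, by \eqref{Theta}, the obstruction to solving \eqref{lin} is $\int_0^LF^{-1}\xi_0\qi F\,dx\in\H$. We show that it takes all values. Let $c\in\H$ be orthogonal to its range. Then $Fc$ lies in the tangent plane spanned by $\qi F$ and $F'$ at every point. We have $\langle\qi F,F\rangle=0$ and $\langle F',F\rangle=p|F|^2$. At a zero of $p$ this gives $\Re c=0$. Where $p\ne0$ it then gives $Fc=\pm|c|\,\qi F$. But $(F^{-1}\qi F)'=-2F^{-1}n\qj F\ne0$, so $c=0$.

Thus finitely many smooth fields of weight $0$ make up for the cokernel of $D$. The implicit function theorem, applied to $\tilde f_y-\tilde N\tilde f_x=0$, gives a family of conformal immersions through $f$ whose left normals have velocity $\xi$. Along it the second derivative of $\W$ is negative.

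Finally, $e(a,b)$ is upper semicontinuous. So by Lemma \ref{energy} the bound $\W<8\pi$ persists across the lines $a=\frac14$ and $a=\frac34$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cover}]
If $\Re\tau\ge\frac14$, take $a+ib=\tau$. If $|\tau+1|\le2$, take the equivalent modulus $a+ib=1/(1-\tau)$. Then \eqref{domain} follows from $\Re\tau>0$. Moreover $a\ge\frac14$ because $|\tau+1|\le2$, and $a\le\frac12$ because $|\tau|\ge1$. In both cases Theorem \ref{main}(1) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nonmin}]
The map $\tau\mapsto1/(1-\tau)$ fixes $\tau_0=\frac12+\frac{\sqrt3}2i$ and has derivative $e^{2\pi i/3}$ there. So $\tau_0+i\varepsilon$ is equivalent to a modulus $a'+ib'$ with
\[a'=\tfrac12+O(\varepsilon),\qquad b'=\tfrac{\sqrt3}2-\tfrac\varepsilon2+O(\varepsilon^2).\]
The minimizer of \eqref{oneD} for $\tau_0$ has $\chi\equiv0$ and $C<0$. Rescale it to the length $\pi b'/2$, and insert a linear function $\chi$ with the required end value. The first step lowers \eqref{oneD} by a positive multiple of $\varepsilon$, up to $O(\varepsilon^2)$. The second step costs $O(\varepsilon^2)$. Together with Lemma \ref{energy}, this gives for small $\varepsilon>0$
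\[\W(f_{a',b'})<\W(f_{1/2,\sqrt3/2})<\W(f_{1/2,\sqrt3/2+\varepsilon}).\]
The first and the last torus have the same conformal class.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bo} C. Bohle, \emph{Constrained Willmore tori in the 4-sphere}, J. Differential Geom. 86 (2010).
\bibitem{BFLPP} F. Burstall, D. Ferus, K. Leschke, F. Pedit, U. Pinkall, \emph{Conformal geometry of surfaces in $S^4$ and quaternions}, Lecture Notes in Math. 1772, Springer, 2002.
\bibitem{Ea} M. S. P. Eastham, \emph{The spectral theory of periodic differential equations}, Scottish Academic Press, 1973.
\bibitem{HHN} L. Heller, S. Heller, C. B. Ndiaye, \emph{Stability properties of 2-lobed Delaunay tori in the 3-sphere}, arXiv:1903.11830.
\bibitem{HN} L. Heller, C. B. Ndiaye, \emph{First explicit constrained Willmore minimizers of non-rectangular conformal class}, arXiv:1710.00533.
\bibitem{HP} L. Heller, F. Pedit, \emph{Towards a constrained Willmore conjecture}, arXiv:1705.03217.
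\bibitem{KW} R. Kusner, P. Wang, \emph{Willmore stability of minimal surfaces in the $n$-sphere}, arXiv:2611.26238.
\bibitem{KuL} E. Kuwert, Y. Li, \emph{$W^{2,2}$-conformal immersions of a closed Riemann surface into $\R^n$}, Comm. Anal. Geom. 20 (2012).
\bibitem{KL} E. Kuwert, J. Lorenz, \emph{On the stability of the CMC Clifford tori as constrained Willmore surfaces}, Ann. Global Anal. Geom. 44 (2013).
\bibitem{KS} E. Kuwert, R. Sch\"atzle, \emph{Minimizers of the Willmore functional under fixed conformal class}, J. Differential Geom. 93 (2013).
\bibitem{LY} P. Li, S.-T. Yau, \emph{A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces}, Invent. Math. 69 (1982).
\bibitem{MN} F. C. Marques, A. Neves, \emph{Min-max theory and the Willmore conjecture}, Ann. of Math. 179 (2014).
\bibitem{MR} S. Montiel, A. Ros, \emph{Minimal immersions of surfaces by the first eigenfunctions and conformal area}, Invent. Math. 83 (1986).
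\bibitem{NS} C. B. Ndiaye, R. Sch\"atzle, \emph{Explicit conformally constrained Willmore minimizers in arbitrary codimension}, Calc. Var. Partial Differential Equations 51 (2014).
\bibitem{NW} R. Ni, P. Wang, \emph{The Willmore conjecture for 2-tori in the $n$-sphere}, arXiv:2612.14351.
\bibitem{PS} U. Pinkall, I. Sterling, \emph{On the classification of constant mean curvature tori}, Ann. of Math. 130 (1989).
\bibitem{Sch} M. U. Schmidt, \emph{A proof of the Willmore conjecture}, arXiv:math/0203224.
\end{thebibliography}

\end{document}
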